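\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,latexsym}
\usepackage[english]{babel}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\def\cqfd{\hfill$\Box$}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title[Exceptional domains and the Schwarz lemma]{A short proof of Traizet's classification of exceptional domains in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\bigskip

{\em Abstract: we give an elementary proof of Traizet's theorem that, up to similarity,
there are three exceptional domains of finite connectivity in the plane.
Minimal surfaces and the study of the ends are replaced by one inequality of
Schwarz--Pick type, which forces every unbounded boundary curve to be a line or a catenary.}

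\section{Introduction}
Since the work of J. Serrin \cite{serrin}, one expects that very few domains carry a solution
of a given elliptic equation whose Dirichlet and Neumann data are both constant.
For harmonic functions, the question was raised by L. Hauswirth, F. H\'elein and F. Pacard \cite{hhp}.
A smooth, unbounded, connected open set $\Omega\subsetneq\C$ is {\em exceptional} if there is a function $u$ such that
\begin{equation}
\label{eq-problem}
\left\{\begin{array}{ll}
\Delta u=0,\quad u>0&\mbox{ in $\Omega$,}\\
u=0,\quad |\nabla u|=1&\mbox{ on $\partial\Omega$.}
\end{array}\right.
\end{equation}
This property is invariant under similarities, after rescaling $u$.
It holds for the half-plane $y>0$ with $u=y$, and for the domain $|z|>1$ with $u=\log|z|$.
By Proposition 2.1 of \cite{hhp}, it also holds for
$$\Omega_0=\left\{x+iy\,:\,|y|<\tfrac{\pi}{2}+\cosh x\right\}.$$
This domain is the conformal image of the strip $|\Im\zeta|<\frac{\pi}{2}$ under
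$z=\zeta+\sinh\zeta$, and the solution is $u_0=\Re\cosh\zeta$.

\medskip

Our purpose is to give a short proof of the following theorem of M. Traizet (\cite{traizet}, Theorem 12).

\medskip

{\em
\begin{itemize}
\item An exceptional domain whose boundary has finitely many components is a half-plane,
the exterior of a disk, or the image of $\Omega_0$ by a similarity.
\end{itemize}}

\medskip

The difficulty is to exclude holes when the boundary is unbounded.
In that case we prove more, since we need no assumption on the number of components:

\medskip

{\em
\begin{itemize}
\item An exceptional domain with at least one unbounded boundary component is a half-plane or
is similar to $\Omega_0$.
\end{itemize}}

\medskip

Here is the argument. Let $g=u_x-iu_y$, and assume that $\Omega$ is not a half-plane.
In Section \ref{section-estimates}, two applications of the maximum principle give
$$|g|<1\qquad\mbox{and}\qquad 4u|g'|\leq 1-|g|^4\qquad\mbox{in $\Omega$}.$$
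In Section \ref{section-classification}, we expand the second inequality along an unbounded boundary curve,
with arclength $s$ and turning angle $\theta$. It says that the positive function
$(\frac{d}{ds}\tan\theta)^{-1/2}$ is concave on $\R$. This function is then constant,
which is the equation of a catenary, and one boundary curve determines $\Omega$.
A compact boundary is treated by computing two residues.

\subsection{Related works}
The proof in \cite{traizet} analyses the ends of $\Omega$ with distortion theorems for univalent functions,
builds from $u$ a complete embedded minimal surface of finite total curvature, and concludes with
R. Schoen's characterization of the catenoid \cite{schoen}, which rests on Alexandrov reflection.
None of these steps is needed here.
The correspondence with minimal surfaces has its own interest, and in \cite{traizet} it also
yields a separate theorem on periodic domains. We do not reprove those two results.

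\medskip

D. Khavinson, E. Lundberg and R. Teodorescu \cite{klt} settled the simply connected case by function theory.
They also deduced the case of a compact boundary from a result of B. Gustafsson \cite{gustafsson}.
A. Eremenko and E. Lundberg \cite{el} studied finite connectivity with Abelian differentials, allowing $u$ to
take different constant values on different boundary curves. In that wider class, holes do occur.
Recently Y. Bi \cite{bi} classified the properly embedded minimal surfaces of density two at infinity,
with no topological assumption. That is a much deeper result, with a much longer proof.

\medskip

Several of our steps are borrowed. The use of Harnack's inequality in Proposition \ref{prop-gradient} comes
from an argument of Eremenko (\cite{klt}, Theorem 4.2). The boundary coordinate of Section \ref{section-coordinate}
is the classical hodograph variable (see \cite{klt}, Lemma 2.2), and the sign of the curvature is found as in
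Proposition 4 of \cite{traizet}. The reduction of the compact case to equality in the isoperimetric inequality
appears in \cite{bi}, where a singular integral plays the role of our residues.

What I have not found in the literature is Proposition \ref{prop-hessian} and its use in Theorem \ref{theorem-arc}.
The method of that proposition is the one of Ahlfors' extension of the Schwarz lemma \cite{ahlfors}.
Its closest antecedent is again Eremenko's argument, which applies this method to the metric
$|\nabla u|\,|dz|/(u+R)$ in order to bound $\nabla u$. Extracting third order information from the Schwarz lemma
at a boundary point is in the spirit of D. Burns and S. Krantz \cite{bk}.

\section{Preliminary remarks}
From now on, $\Omega$ is an exceptional domain and $u$ solves \eqref{eq-problem}.
As in \cite{traizet}, {\em smooth} means that near each boundary point, $\Omega$ is one side of a smooth curve.
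Hence $u$ is smooth up to the boundary, and each component of $\partial\Omega$ is a Jordan curve or a
properly embedded line, which we call a {\em proper arc}. Both halves of a proper arc have infinite length.

The function $g=u_x-iu_y$ is holomorphic in $\Omega$, and $\nabla u=\overline{g}$.
We parametrize each boundary curve $\gamma$ by arclength $s$, with $\Omega$ on the left.
Then $\nabla u=i\gamma'$, that is
\begin{equation}
\label{eq-boundary}
ig(\gamma(s))=\overline{\gamma'(s)}=1/\gamma'(s).
\end{equation}

Besides basic facts on harmonic and holomorphic functions, we use two classical results of plane geometry.
\begin{itemize}
\item The isoperimetric inequality \cite{osserman}: a smooth Jordan curve of length $L$ enclosing
an area $A$ satisfies $4\pi A\leq L^2$, with equality only for a circle.
\item Tietze's theorem \cite{tietze}: a closed, connected, locally convex subset of the plane is convex.
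\end{itemize}
We use the maximum principle in the following standard form.

\begin{lemma}
\label{lemma-max}
Let $Q$ be a bounded continuous function on $\Omega$ which tends to $1$ at each point of $\partial\Omega$.
If $\log Q$ is subharmonic in the open set $U=\{Q>1\}$, then $Q\leq 1$ in $\Omega$.
\end{lemma}
Proof: The complement of $\Omega$ contains a disk $D(a,r)$. For $\varepsilon>0$, the function
$\log Q-\varepsilon\log(|z-a|/r)$ is subharmonic in $U$. Its upper limit is non-positive at each point of
$\partial U$ and at infinity, so it is non-positive in $U$. Letting $\varepsilon\to0$, we see that $U$ is empty.
\cqfd

\section{The inequalities $|g|<1$ and $4u|g'|\leq 1-|g|^4$}
\label{section-estimates}

\subsection{The first inequality}
\begin{proposition}
\label{prop-gradient}
If $\Omega$ is not a half-plane, then $|g|<1$ in $\Omega$.
\end{proposition}
Proof: Let $z\in\Omega$, let $p$ be a closest point of $\partial\Omega$, and let $d=|z-p|$.
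Harnack's inequality in the disk $D(z,d)$ gives
$$|\nabla u(z)|\leq\frac{2u(z)}{d},\qquad
u\Big(p+t\,\frac{z-p}{d}\Big)\geq\frac{t}{2d-t}\,u(z)\quad\mbox{for $0<t<d$}.$$
Dividing the second inequality by $t$ and letting $t\to 0$, we get $u(z)\leq 2d$. Hence $|g|\leq 4$,
and Lemma \ref{lemma-max} with $Q=|g|$ improves this to $|g|\leq 1$.
If $|g|=1$ at some point of $\Omega$, then $g$ is constant and $u$ is the restriction of an affine function $\ell$.
Since $\Omega\subset\{\ell>0\}$ and $\partial\Omega\subset\{\ell=0\}$, the domain is then the half-plane $\{\ell>0\}$.
\cqfd

\medskip

In the rest of this section, we assume that $\Omega$ is not a half-plane.

\subsection{A coordinate at the boundary}
\label{section-coordinate}
Let $\gamma$ be a boundary curve, and write $\gamma'(s)=e^{-i\theta(s)}$ with $\theta$ real and continuous.
Near a point $\gamma(s_0)$, let $w$ be the primitive of $ig$ which takes the value $s_0$ at that point.
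By \eqref{eq-boundary}, $w(\gamma(s))=s$. Moreover $\Im w=u$, because $\Im(ig\,dz)=du$.
Since $|dw/dz|=1$ on $\gamma$, we may use
$$w=s+it,\qquad t=u,$$
as a conformal coordinate. It maps a neighborhood of $\gamma(s_0)$ in $\overline{\Omega}$ onto a half-disk
$\{|w-s_0|<\varepsilon,\ t\geq0\}$, on which we may assume that $g\neq 0$.

By \eqref{eq-boundary}, the formula $ig=e^{i\theta(w)}$ extends $\theta$ holomorphically to this half-disk.
Being real on the diameter, $\theta$ extends to the full disk by reflection.
For $t>0$ we have $\Im\theta=-\log|g|>0$, so Hopf's lemma gives
\begin{equation}
\label{eq-curvature}
\theta'(s)=\frac{\partial}{\partial t}\Big|_{t=0}\Im\theta(s+it)>0.
\end{equation}

\subsection{The second inequality}
Consider the function
$$P=\frac{4u\,|g'|}{1-|g|^4}\qquad\mbox{in $\Omega$},$$
where $g'=dg/dz$. In the coordinate $w$, we have $|g|=e^{-\Im\theta}$ and
$g'=i\theta'(w)g\cdot ig=-\theta'(w)g^2$. Hence, near the boundary,
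\begin{equation}
\label{eq-P}
P=\frac{2t\,|\theta'(w)|}{\sinh(2\,\Im\theta(w))}.
\end{equation}

\begin{proposition}
\label{prop-hessian}
$P\leq 1$ in $\Omega$.
\end{proposition}
Proof: We check the three hypotheses of Lemma \ref{lemma-max}.

Let $z\in\Omega$ be at distance $d$ from $\partial\Omega$. Since $|g|<1$, we have $u(z)\leq d$, and the
Schwarz--Pick lemma in $D(z,d)$ gives $d\,|g'(z)|\leq 1-|g(z)|^2$. Hence $P\leq 4$.

As $w\to s_0$, both $|\theta'(w)|$ and $\Im\theta(w)/t$ tend to $\theta'(s_0)$, which is positive by \eqref{eq-curvature}.
So \eqref{eq-P} shows that $P$ tends to $1$ at each point of $\partial\Omega$.

Finally, a holomorphic function $f$ with $|f|<1$ satisfies
$-\Delta\log(1-|f|^2)=4|f'|^2/(1-|f|^2)^2$. Taking $f=g^2$, and using that $u$ is harmonic, we get
$$-\Delta\log(1-|g|^4)=\frac{16|g|^2|g'|^2}{(1-|g|^4)^2}=\frac{|g|^2}{u^2}P^2,
\qquad \Delta\log u=-\frac{|g|^2}{u^2}.$$
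In the set $\{P>1\}$ we have $g'\neq 0$, so $\log|g'|$ is harmonic there and
$$\Delta\log P=\frac{|g|^2}{u^2}\,(P^2-1)\geq 0.$$
Lemma \ref{lemma-max} gives the result.
\cqfd

\begin{remark}
Let $h$ be a local holomorphic function with real part $u$.
Then $P$ is the ratio of two hyperbolic metrics: the one pulled back from the unit disk by $g^2$,
and the one pulled back from the right half-plane by $h$.
The reason for squaring $g$ is that on $\Omega_0$ we have $h=\cosh\zeta$ and
$g^2=\tanh^2(\zeta/2)=\frac{h-1}{h+1}$, so that $P\equiv1$.
\end{remark}

\section{Classification results}
\label{section-classification}

\subsection{The case of a compact boundary}
\begin{theorem}
\label{theorem-compact}
If $\partial\Omega$ is compact, then $\Omega$ is the exterior of a disk.
\end{theorem}
Proof: The domain $\Omega$ is the common exterior of finitely many Jordan curves $\gamma_1,\dots,\gamma_n$,
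which our convention orients clockwise. Let $L_j$ be the length of $\gamma_j$ and $A_j$ the area it encloses.
By Proposition \ref{prop-gradient}, $g$ is bounded, so near infinity
$$g(z)=c_0+\frac{c}{z}+O(|z|^{-2}).$$
Then $u=\Re(c_0z)+O(\log|z|)$, and $u>0$ forces $c_0=0$.
By \eqref{eq-boundary}, we have $g\,dz=-i\,ds$ and $g^2dz=-d\overline{z}$ along $\partial\Omega$.
Moving the contour to a large circle, we obtain
$$-i\sum_j L_j=\int_{\partial\Omega}g\,dz=-2\pi ic,\qquad
-2i\sum_j A_j=\int_{\partial\Omega}zg^2dz=-2\pi ic^2.$$
Hence, by the isoperimetric inequality,
$$\Big(\sum_j L_j\Big)^2=4\pi^2c^2=\sum_j 4\pi A_j\leq\sum_j L_j^2.$$
This forces $n=1$ and $L_1^2=4\pi A_1$, so $\partial\Omega$ is a circle.
\cqfd

\subsection{The case where $\partial\Omega$ contains a proper arc}
\begin{theorem}
\label{theorem-arc}
If some component of $\partial\Omega$ is a proper arc, then $\Omega$ is a half-plane or is similar to $\Omega_0$.
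\end{theorem}
Proof: Assume that $\Omega$ is not a half-plane. Let $\gamma:\R\to\C$ be the proper arc,
with $\gamma'=e^{-i\theta}$ as in Section \ref{section-coordinate}.

\medskip

{\em Step 1: after a rotation, $|\theta|<\frac{\pi}{2}$ on $\R$.}
The arc $\gamma$ divides the plane into two regions. Let $K$ be the closure of the one on its right.
By \eqref{eq-curvature}, $K$ is locally convex, so it is convex by Tietze's theorem.
Being closed and unbounded, it contains a half-line, and we rotate the plane so that this half-line points downward.
The outer normal $i\gamma'=\sin\theta+i\cos\theta$ of $K$ then satisfies $\cos\theta\geq 0$ everywhere.
By \eqref{eq-curvature}, $\theta(\R)$ is an open interval. It therefore lies in
$(-\frac{\pi}{2},\frac{\pi}{2})$, once a suitable multiple of $2\pi$ is added to $\theta$.

\medskip

{\em Step 2: $\gamma$ is a catenary.}
Let $F=\tan\theta$. This function is holomorphic near each point of $\R$, and on $\R$ it is real with $F'>0$.
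Since
$$\Im\tan\theta=\frac{\sinh(2\,\Im\theta)}{2|\cos\theta|^2},\qquad |F'|=\frac{|\theta'|}{|\cos\theta|^2},$$
Equation \eqref{eq-P} reads $P=t\,|F'(w)|/\Im F(w)$.
Fix $s\in\R$ and let $t\to0^+$. With the derivatives on the right evaluated at $s$, Taylor's formula gives
\begin{align*}
\Im F(s+it)&=tF'\Big(1-\frac{F'''}{6F'}\,t^2+O(t^3)\Big),\\
|F'(s+it)|&=F'\Big(1+\Big(\frac{F''^2}{2F'^2}-\frac{F'''}{2F'}\Big)t^2+O(t^3)\Big).
\end{align*}
In terms of the function $\varphi=(F')^{-1/2}$ on $\R$, we get
$$P=1+\Big(\frac{F''^2}{2F'^2}-\frac{F'''}{3F'}\Big)t^2+O(t^3)
=1+\frac{2\varphi''(s)}{3\varphi(s)}\,t^2+O(t^3).$$
Proposition \ref{prop-hessian} now implies $\varphi''\leq 0$.
A positive concave function on $\R$ is constant, so $\tan\theta$ is an increasing affine function of $s$.
After a dilation and a shift of the parameter, $\tan\theta=s$, that is $\gamma'(s)=(1-is)/\sqrt{1+s^2}$.
After a translation,
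$$\gamma(s)=\operatorname{arcsinh}s-i\Big(\frac{\pi}{2}+\sqrt{1+s^2}\Big).$$
This is the curve $y=-\frac{\pi}{2}-\cosh x$, oriented with $\Omega_0$ on its left.

\medskip

{\em Step 3: $\Omega=\Omega_0$.}
The two domains coincide near $\gamma(0)$. By \eqref{eq-boundary}, the holomorphic function $(u-u_0)_z$
vanishes along $\gamma$, and so does $u-u_0$. Hence $u=u_0$ in the component $V$ of $\Omega\cap\Omega_0$
adjacent to $\gamma(0)$.
Let $p\in\partial V$. Then $p$ lies in $\partial\Omega$ or in $\partial\Omega_0$, so one of $u(p)$, $u_0(p)$ is zero.
By continuity both are, so $p$ belongs neither to $\Omega$ nor to $\Omega_0$.
Thus $V$ is open and closed in each of these connected sets, and $\Omega=V=\Omega_0$.
\cqfd

\begin{remark}
Possible holes enter the proof only through the boundary conditions $|g|=1$ and $P=1$. The second one
requires $u$ to vanish on every boundary curve. This is why the argument does not apply to the
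domains with holes found in \cite{el}.
\end{remark}

\subsection{The case of finite connectivity}
\begin{theorem}[Traizet]
Up to similarity, the exceptional domains with finitely many boundary components are the half-plane,
the exterior of the unit disk, and $\Omega_0$.
\end{theorem}
Proof: We saw in the introduction that these three domains are exceptional.
Conversely, let $\Omega$ be exceptional with finitely many boundary components.
If they are all Jordan curves, then $\partial\Omega$ is compact and Theorem \ref{theorem-compact} applies.
Otherwise one of them is a proper arc, and Theorem \ref{theorem-arc} applies.
\cqfd

\end{document}
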